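\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Question}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\zvec}{\vec{z}}
\newcommand{\red}{\leq_{BSS}}
\newcommand{\nred}{\not\leq_{BSS}}

\begin{document}

\title[Conjugation and Noncomputability]{Conjugation and Noncomputability\\ in the Blum-Shub-Smale Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calvert, Kramer, and Miller proved that no Blum-Shub-Smale machine can decide the real algebraic numbers of degree $d$ from an oracle for those of smaller degree. We give a simpler proof. It applies field automorphisms to the numbers which a machine computes, without asking that they fix the parameters of the machine. The algebra then comes down to the fact that a nonconstant function of one variable is not a function of a second, independent variable. The same lemma shows that no countable oracle decides the halting problem. It also characterizes reducibility between sets of algebraic numbers with prescribed degrees, and so settles a question left open by those authors.
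\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The machines of Blum, Shub, and Smale \cite{BSS,BCSS} compute exactly with real numbers. A BSS machine has a finite program, which may mention finitely many real \emph{parameters}. It can copy the contents of its cells, apply the field operations to them, and branch on the sign of a cell. Let $\R^\infty$ be the set of finite tuples of reals. A machine $M^C$ with \emph{oracle} $C\subseteq\R^\infty$ can also branch on whether a tuple it has computed belongs to $C$. We write $B\red C$ if some $M^C$ accepts (halts with output $1$) on $B$ and rejects (halts with output $0$) everywhere else.

We use the notation of \cite{CKM11}. Thus $\A$ is the field of real algebraic numbers, and $\A_{=d}$ and $\A_{\leq d}$ consist of its elements of degree exactly $d$ and at most $d$ over $\Q$. The halting problem for BSS machines is $\bH$. Meer and Ziegler \cite{MZ08} proved that $\A\nred\Q$, and their paper raised the following questions.

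\begin{Question}
\label{q:chain}
Do the sets $\A_{\leq d}$ form a strictly increasing chain under $\red$?
\end{Question}

\begin{Question}
\label{q:halting}
Is $\bH$ reducible to some countable set?
\end{Question}

As they observed, a machine can compute the degree of an input known to be algebraic, by trying each irreducible polynomial of $\Q[X]$ in turn. Hence $\A_{\leq d-1}\red\A_{\leq d}$, and only strictness is at issue in Question \ref{q:chain}. Strictness is the main theorem of Calvert, Kramer, and Miller \cite[Theorem 4.1]{CKM11}, who also answered Question \ref{q:halting} in the negative \cite{CKM10,CKM11}.

Their proof of strictness, the simplest earlier one we know, defeats a machine with parameters $\zvec$ by an input $b+c\alpha$ with $b,c\in\Q$. It compares conjugates over $\Q(\zvec)$, so it must first find an $\alpha$ of degree $d$ which keeps that degree over $\Q(\zvec)$. For this it invokes the theorem that subfields of finitely generated fields are finitely generated, and the irreducibility criterion for $X^d-a$ over an arbitrary field. It then chooses $b$ away from the critical points of the functions computed by the machine, and finds $c$ by a pigeonhole argument followed by differentiation of a functional equation. Their original method, presented for $d=2$ in \cite[\S3]{CKM11}, needs similar choices of $\alpha$ and $b$ and a computation with polynomial remainders.

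We keep the inputs $b+c\alpha$ and the comparison of conjugates, but we allow conjugation to move the parameters. A computed function is then changed into some other function, about which we need to know only that it is nonconstant, provided that $b$ and $c$ are varied together. All the steps just listed disappear, and $\alpha=\sqrt[d]{2}$ works against every machine. Treating conjugates as independent variables is a classical device, familiar from Artin's theorem on the algebraic independence of automorphisms \cite[Ch.~VI, \S12]{Lang}, though we do not need that theorem.

Beyond elementary algebra, we use one standard fact \cite{Yale}: \emph{every automorphism of a subfield of $\C$ extends to an automorphism of $\C$.} In particular, every embedding of a number field into $\C$ so extends, since it extends to an automorphism of the normal closure.

Section \ref{sec:basic} proves the usual lemma on computation paths, and Section \ref{sec:general} completes the proof of the main theorem. The remaining sections are further applications. Section \ref{sec:sets} treats arbitrary sets of degrees, and Section \ref{sec:oracle} answers Question \ref{q:halting}.

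\section{Oracle Computations at Transcendentals}
\label{sec:basic}

An input close to a transcendental follows the same computation path, unless the oracle tells the two apart. This argument is standard, and versions of it appear in both \cite{MZ08} and \cite{CKM11}.

\begin{lemma}
\label{lemma:path}
Let $k\subseteq\R$ be a field containing the parameters of $M$ and the set $C_0$ of all coordinates of tuples in $C$. Suppose that $M^C$ rejects a real number $y$ transcendental over $k$. Then there are an open interval $I\ni y$ and a finite set $F\subseteq\R(X)$ of nonconstant functions without poles in $I$, such that $M^C$ rejects every $x\in I$ satisfying $f(x)\notin C_0$ for all $f\in F$.
\end{lemma}

\begin{proof}
Each number in the run on $y$ equals $f(y)$ for a unique $f\in k(X)$. Let $F$ consist of the nonconstant functions which occur. For $f\in F$ we have $f(y)\notin k$, so $f(y)\neq0$ and $f(y)\notin C_0$. Choose $I\ni y$ to contain no zero or pole of any $f\in F$.

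Let $x$ be as in the statement. By induction, the run on $x$ executes the same instructions as the run on $y$, with each $f(y)$ replaced by $f(x)$. Indeed, every function which occurs is either constant or of constant nonzero sign on $I$. So sign tests agree, no divisor becomes zero, and copying and arithmetic preserve the correspondence. An oracle query whose entries are all constant functions is the same query in both runs. Any other query has an entry outside $C_0$ in both runs, and is answered negatively in both. Hence the run on $x$ also halts with output $0$.
\end{proof}

\section{Application to Algebraic Numbers}
\label{sec:general}

To keep $f(x)$ out of the oracle, we give it many conjugates. For an automorphism $\sigma$ of $\C$ and $f\in\C(X)$, let $f^\sigma$ be the result of applying $\sigma$ to the coefficients of $f$. If $f$ is nonconstant, so is $f^\sigma$.

\begin{lemma}
\label{lemma:conj}
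Let $\alpha\in\R$, let $I$ be a nonempty open interval, and let $F\subseteq\R(X)$ be a finite set of nonconstant functions without poles in $I$. Let $\Sigma$ be a finite set of automorphisms of $\C$. Then there is an $x=b+c\alpha\in I$, with $b,c\in\Q$ and $c\neq0$, such that for all $f\in F$ and $\sigma,\tau\in\Sigma$,
\[
\sigma(\alpha)\neq\tau(\alpha)\quad\Longrightarrow\quad\sigma(f(x))\neq\tau(f(x)).
\]
\end{lemma}

\begin{proof}
If $b,c\in\Q$ and $x=b+c\alpha\in I$, then $\sigma(f(x))-\tau(f(x))$ is the value at $(b,c)$ of
\begin{equation}
\label{eq:R}
R(U,V)=f^\sigma\bigl(U+\sigma(\alpha)V\bigr)-f^\tau\bigl(U+\tau(\alpha)V\bigr).
\end{equation}
(The two denominators are nonzero there, being images of the denominator of $f$ at $x$.) When $\sigma(\alpha)\neq\tau(\alpha)$, an invertible linear change of variables turns $R$ into $f^\sigma(X)-f^\tau(Y)$, which is nonzero because $f^\sigma$ is nonconstant. So the product $P\in\C[U,V]$ of the numerators of these finitely many $R$ is nonzero.

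The conditions $c\neq 0$ and $b+c\alpha\in I$ define a nonempty open subset of $\R^2$. It contains a product of two infinite sets of rationals, and hence a rational point $(b,c)$ with $P(b,c)\neq0$. This point gives the required $x$.
\end{proof}

\begin{thm}[Calvert, Kramer, and Miller]
\label{thm:main}
For every $d>0$, neither $\A_{\leq d}$ nor $\A_{=d}$ is BSS-reducible to $\A_{\leq d-1}$.
\end{thm}

\begin{proof}
Suppose that a machine with parameters $\zvec$ and oracle $\A_{\leq d-1}$ decides one of these sets. It rejects any real $y$ transcendental over the countable field $\A(\zvec)$, so Lemma \ref{lemma:path} provides $I$ and $F$.

Let $\alpha=\sqrt[d]{2}$, which has degree $d$ by Eisenstein's criterion. Choose automorphisms $\sigma_1,\ldots,\sigma_d$ of $\C$ sending $\alpha$ to its $d$ distinct conjugates. Lemma \ref{lemma:conj} gives an $x=b+c\alpha\in I$ such that, for each $f\in F$, the numbers $\sigma_1(f(x)),\ldots,\sigma_d(f(x))$ are distinct. A polynomial over $\Q$ vanishing at $f(x)$ vanishes at all $d$ of them, so $f(x)\notin\A_{\leq d-1}$. The machine therefore rejects $x$. But $c\neq0$, so $x$ has degree $d$, a contradiction.
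\end{proof}

This answers Question \ref{q:chain}. Automorphisms of all of $\C$ are only a convenience here, since the proof uses just their restrictions to $\Q(\alpha,\zvec)$. These embeddings can be built directly, one parameter at a time. A parameter algebraic over the field so far goes to a root of the image of its minimal polynomial, and any other goes to a number transcendental over the image of that field.

\section{Arbitrary Sets of Degrees}
\label{sec:sets}

For a set $S$ of positive integers, let $\A_S=\bigcup_{d\in S}\A_{=d}$. Lemma \ref{lemma:conj} places no condition on $\alpha$, so a machine can be tested inside any real number field (finite extension of $\Q$ within $\R$), even one containing its algebraic parameters. This leads to an exact criterion for reducibility. The division into algebraic and transcendental coefficients below follows \cite[Theorem 5.3]{CKM11}, and the reduction extends those of \cite[Lemma 17]{MZ08} and \cite[\S5]{CKM11}.

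\begin{lemma}
\label{lemma:more}
In Lemma \ref{lemma:conj}, one may require in addition that $\sigma(f(x))\neq\tau(f(x))$ whenever $f\in F$ and $\sigma,\tau\in\Sigma$ satisfy $f^\sigma\neq f^\tau$.
\end{lemma}

\begin{proof}
In this case the function \eqref{eq:R} has $R(U,0)=f^\sigma(U)-f^\tau(U)\neq0$, so its numerator may be included among the factors of $P$.
\end{proof}

For the reduction we need primitive elements, with a bound independent of the input.

\begin{lemma}
\label{lemma:prim}
Let $\theta$ be algebraic, and let $m$ be the degree of the normal closure $N$ of $\Q(\theta)$. For every algebraic $x$, there is a $c\in\{1,\ldots,m\}$ with $\Q(x+c\theta)=\Q(x,\theta)$.
\end{lemma}

\begin{proof}
Otherwise, for each such $c$, some automorphism $\sigma_c$ of $\Qbar$ fixes $x+c\theta$ and moves $\theta$. Thus $\sigma_c(x)=x+c(\theta-\sigma_c(\theta))$. Since $N$ has only $m-1$ nontrivial automorphisms, some $\sigma_c$ and $\sigma_e$ with $c\neq e$ agree on $N$. Then $\sigma_e\sigma_c^{-1}$ fixes $N$ pointwise and sends $u=\sigma_c(x)$ to $u+\delta$, where $\delta=(e-c)(\theta-\sigma_c(\theta))$ is a nonzero element of $N$. So $x$ has infinitely many conjugates $u,u+\delta,u+2\delta,\ldots$, which is impossible.
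\end{proof}

\begin{thm}
\label{thm:sets}
Let $S$ and $T$ be sets of positive integers. Then $\A_S\red\A_T$ if and only if there is a finite set $\mathcal L$ of real number fields such that, for every real number field $E$ with $[E:\Q]\in S$, some $L\in\mathcal L$ has $[EL:\Q]\in T$.
\end{thm}

\begin{proof}
Given a reduction, obtain $I$ and $F$ as in the proof of Theorem \ref{thm:main}. Write each $f\in F$ in lowest terms with monic denominator, and let $L_f$ be the field generated by its coefficients. Then $f^\sigma=f^\tau$ exactly when $\sigma$ and $\tau$ agree on $L_f$. Let $\mathcal L$ consist of those $L_f$ which are number fields.

Let $E=\Q(\alpha)\subseteq\R$ have degree in $S$. We form a finite set $\Sigma$ as follows. If $L_f$ is a number field, include an extension of each embedding of $EL_f$ into $\C$. If instead $f$ has a transcendental coefficient $t$, include the identity and an automorphism $\tau_f$ which fixes $\Qbar$ pointwise and sends $t$ to $t+1$. Take $x=b+c\alpha$ from Lemma \ref{lemma:more}.

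Since $x\in\A_S$, the machine accepts $x$, so $f(x)\in\A_T$ for some $f\in F$. For this $f$ we have $L_f\in\mathcal L$, as otherwise $\tau_f$ would move the algebraic number $f(x)$. Two distinct embeddings of $EL_f$ differ on $\alpha$ or on $L_f$, and therefore differ on $f(x)\in EL_f$. So $f(x)$ generates $EL_f$, and $[EL_f:\Q]\in T$.

Conversely, let $\mathcal L$ be given. The machine has as parameters a generator $\theta_L$ of each $L\in\mathcal L$ and the number $\sum_{n\in S}4^{-n}$, from whose digits it can read $S$. On input $x$, it asks the oracle about the finitely many numbers $x+c\theta_L$, with $c$ in the range given by Lemma \ref{lemma:prim} for $\theta_L$. If some answer is positive, then $x$ is algebraic, and the machine computes its degree and looks that up in $S$. Otherwise it rejects. This is correct, because for $x\in\A_S$ the hypothesis with $E=\Q(x)$ and Lemma \ref{lemma:prim} guarantee a positive answer.
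\end{proof}

We recover the generalizations of the main theorem given in \cite{CKM11}.

\begin{cor}[{\cite[Theorems 5.3 and 5.14]{CKM11}}]
\label{cor:multiples}
If $\A_S\red\A_T$, then there is an $n$ such that $T$ meets $\{d,2d,\ldots,nd\}$ for every $d\in S$. In particular, $\A_{=d}\nred\A_T$ if $T$ contains no multiple of $d$.
\end{cor}

\begin{proof}
Let $n$ bound the degrees of the fields in $\mathcal L$, and take $E=\Q(\sqrt[d]{2})$. Then $[EL:\Q]=d\,[EL:E]$ and $[EL:E]\leq n$.
\end{proof}

Whether the converse holds was left open at the end of \cite[\S5]{CKM11}. It fails, even with $n=2$.

\begin{cor}
If $S=\{j!:j\geq3\}$ and $T=\{2d:d\in S\}$, then $\A_S\nred\A_T$.
\end{cor}

\begin{proof}
The sets $S$ and $T$ are disjoint. Given a finite set $\mathcal L$ of real number fields, let $K$ be their compositum, and choose $j\geq3$ so that $r=j!/[K:\Q]$ is an integer. Take a nonzero prime ideal $\mathfrak p$ of the ring of integers of $K$ and an element $a\in\mathfrak p\setminus\mathfrak p^2$, with its sign chosen so that $a>0$. By Eisenstein's criterion, the real field $E=K(\sqrt[r]{a})$ has degree $j!\in S$ over $\Q$. For every $L\in\mathcal L$ we have $EL=E$, whose degree is not in $T$. So the condition of Theorem \ref{thm:sets} fails.
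\end{proof}

\section{Countable Oracles}
\label{sec:oracle}

Lemma \ref{lemma:conj} does not require $\alpha$ to be algebraic. Taking it to be transcendental answers Question \ref{q:halting}.

\begin{thm}[{\cite[Theorem 6.1 and Corollary 6.2]{CKM11}}]
Suppose that $C\subseteq\R^\infty$ and $\bH\red C$. Then $\R$ has finite transcendence degree over the field $K$ generated by the coordinates of the tuples in $C$. In particular, $|C|=2^{\aleph_0}$.
\end{thm}

\begin{proof}
Suppose that the transcendence degree is infinite, as it is whenever $|C|<2^{\aleph_0}$. Choose $\alpha\in\R$ transcendental over $K$, and an automorphism $\sigma$ of $\C$ which fixes $K$ pointwise and sends $\alpha$ to $\alpha+1$. The set $D=\Q+\Q\alpha$ is the halting set of a machine with parameter $\alpha$ which searches through pairs of rationals. So $D\red\bH\red C$, and some machine $M^C$, with parameters $\zvec$, decides $D$.

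This machine rejects a real $y$ transcendental over $K(\alpha,\zvec)$, so Lemma \ref{lemma:path} provides $I$ and $F$. Lemma \ref{lemma:conj}, with $\Sigma=\{\mathrm{id},\sigma\}$, gives an $x\in D\cap I$ such that $\sigma$ moves $f(x)$ for every $f\in F$. Thus no $f(x)$ lies in $K$, and $M^C$ rejects $x$, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCSS}
L.~Blum, F.~Cucker, M.~Shub, and S.~Smale, \emph{Complexity and Real Computation}, Springer, 1998.

\bibitem{BSS}
L.~Blum, M.~Shub, and S.~Smale, On a theory of computation and complexity over the real numbers: NP-completeness, recursive functions and universal machines, \emph{Bull. Amer. Math. Soc.} \textbf{21} (1989), 1--46.

\bibitem{CKM10}
W.~Calvert, K.~Kramer, and R.~Miller, The cardinality of an oracle in Blum-Shub-Smale computation, in \emph{Computability and Complexity in Analysis (CCA 2010)}, EPTCS, 2010; arXiv:1006.0396.

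\bibitem{CKM11}
W.~Calvert, K.~Kramer, and R.~Miller, Noncomputable functions in the Blum-Shub-Smale model, \emph{Logical Methods in Computer Science} \textbf{7} (2:15) (2011), 1--20; arXiv:1105.1380.

\bibitem{Lang}
S.~Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{MZ08}
K.~Meer and M.~Ziegler, An explicit solution to Post's Problem over the reals, \emph{J. Complexity} \textbf{24} (2008), 3--15; arXiv:cs/0603071.

\bibitem{Yale}
P.~B.~Yale, Automorphisms of the complex numbers, \emph{Math. Mag.} \textbf{39} (1966), 135--141.

\end{thebibliography}

\end{document}
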